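\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nE}{\mathbb E}
\newcommand{\nP}{\mathbb P}
\newcommand{\nR}{\mathbb R}
\newcommand{\nS}{\mathbb S}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title[Pairing of Roots of Polynomials]%
{Pairing of Roots under Arbitrary \\ Linear Transformations of
Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be an invertible linear operator on the complex polynomials of
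degree at most $n$, and let $d$ be a continuous metric on the Riemann
sphere. Suppose that for every $f$ the sets of roots of $f$ and $Tf$
are at Hausdorff distance at most $K$. We prove that these roots,
counted with multiplicity, can be paired so that none moves by more
than $7K$. The factor is independent of $n$, $T$ and $d$. It cannot be
replaced by a number below $3$, and $3$ suffices if $T$ can be deformed
into the identity within the same Hausdorff bound. In the chordal
metric it follows that the displacement caused by any invertible
operator is determined, up to an absolute factor, by the action of $T$
and $T^{-1}$ on $n$-th powers. We deduce a root-by-root form of
Szeg\H{o}'s composition theorem. We also prove sharp pairing theorems
for the roots of $f-\gamma f'$ and for the critical points of a
polynomial with a multiple root.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

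Fix an integer $n\geq1$ and write $\cP_n$ for the space of complex
polynomials whose degree does not exceed $n$. The classical theorems
of Grace, Walsh and Szeg\H{o} about linear operators $T$ on $\cP_n$
have a common form: every root of $Tf$ lies near some root of $f$.
Such a statement does not say how many roots lie where. The
polynomials $z^{n-1}(z-1)$ and $z(z-1)^{n-1}$, for instance, have the
same set of roots and very different distributions of roots. This
suggests a question: Can the roots of $f$ be paired with those of $Tf$
so that each travels only a short way, however large $n$ is?

The two kinds of information correspond to two distances between
finite multisets. The Hausdorff distance $d_H$ asks only that each
point have a neighbor in the other set. The Fr\'echet distance $d_F$,
also called the optimal matching distance, asks for a bijection. Let
$K_H(T)$ and $K_F(T)$ be the suprema, over all $f$, of these distances
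between the roots of $f$ and of $Tf$. \'Curgus and Mascioni \cite{CM}
proved that in the Euclidean metric both are finite exactly when
\begin{equation} \label{eqD}
T=a_0I+a_1D+\cdots+a_nD^n, \qquad a_0\neq0,
\end{equation}
where $D$ is differentiation. For these operators they computed
$K_H(T)$ and showed that
\begin{equation} \label{eqCM}
K_H(T)\leq K_F(T)\leq (e\,n^3\ln n)\,K_H(T).
\end{equation}
They expected that the factor could be improved considerably.

Our main result is that an absolute constant will do, and that the
reason has nothing to do with differentiation or with the Euclidean
metric. Linearity alone is responsible. The result is stated in
Theorems~\ref{t3} and~\ref{t7}, which we summarize here.

Let $T$ be any invertible linear operator on $\cP_n$. Measure
distances by any continuous metric on the Riemann sphere, or by the
Euclidean metric.
\begin{enumerate}[{\rm (i)}]
\item \label{i1}
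We always have $K_H(T)\leq K_F(T)\leq 7K_H(T)$.
\item \label{i2}
If $T$ is joined to the identity by a path of invertible operators
with $K_H\leq K$, then $K_F(T)\leq3K$. In particular, the factor in
\eqref{eqCM} can be replaced by $3$.
\item \label{i3}
In the chordal metric, $K_F(T)$ lies between $\varrho$ and $7\varrho$,
where $\varrho$ is the largest distance between a point $w$ and a root
of $T(z-w)^n$ or of $T^{-1}(z-w)^n$.
\end{enumerate}
No factor below $3$ is possible in (\ref{i1}); we have not determined
the best one. For nonlinear transformations the factor in (\ref{i2})
must grow linearly with $n$.

Borcea and Br\"and\'en \cite{BB} showed that the symbol $T(z-w)^n$
decides whether $T$ preserves the polynomials with roots in a disk.
Statement (\ref{i3}) is a metric counterpart: the symbols of $T$ and
$T^{-1}$ decide how far $T$ moves the individual roots of every
polynomial. As an application we obtain a pairing form of Szeg\H{o}'s
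composition theorem (Theorem~\ref{tSz}). By a separate argument we
prove that $K_F(I-\gamma D)=n|\gamma|$, where
\cite[Proposition~10.3]{CM} gives the upper bound $n^2|\gamma|$. The
same argument gives a sharp pairing theorem for critical points
(Theorem~\ref{tcrit}).

That $K_F(T)$ is finite for the operators \eqref{eqD} was first proved
by Tulovsky \cite{T}. The usual way from $d_H$ to $d_F$ is Ostrowski's
continuity argument \cite{O}, which follows the roots inside the
components of a union of disks. In the situation of (\ref{i2}), for
the Euclidean metric, it gives the factor $2n-1$. Better estimates are
known when the roots of $f$ are widely separated \cite{CM2}, and when
all roots are real and therefore ordered \cite{MSS,LR}. The recent
theorems of \cite{BF,Z} on the distance from roots to critical points
are of Hausdorff type. We are not aware of a published pairing theorem
for general operators with a constant independent of $n$.

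From the work of Bhatia, Davis and McIntosh \cite{BDM} on normal
matrices we borrow the use of the marriage theorem. It reduces our
problem to showing that $f$ cannot have $k$ roots in one place while
$Tf$ has $n+1-k$ roots far from there. The idea that takes over at this
point is to prescribe $n$ of these roots, and to forget the others. The
prescribed roots impose linear conditions on $f$. We show that the
Hausdorff bound then traps each remaining root next to the prescribed
roots of the other polynomial.

The paper is arranged as follows. Section~\ref{sd} introduces the
distances, and Section~\ref{sG} computes $K_H$ from Grace's theorem.
The trapping argument is in Section~\ref{sc}, and it leads to
(\ref{i2}) in Section~\ref{s3}. Sections~\ref{sec} and~\ref{ses} treat
first order operators and Szeg\H{o}'s composition. We prove (\ref{i1})
and (\ref{i3}) in Section~\ref{s7}, which depends only on
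Sections~\ref{sd}--\ref{sc}. Examples are collected in
Section~\ref{se}.

Our notation is as follows. We write $\nS=\nC\cup\{\infty\}$. For a
non-zero $f\in\cP_n$, the multiset $Z(f)$ consists of the roots of $f$
together with $n-\deg f$ copies of $\infty$. It has $n$ elements and
depends continuously on $f$. Inclusions, differences and cardinalities
of multisets respect multiplicities, and $A+a$ is $A$ with one more
copy of $a$. We put $e_w=(z-w)^n$ for $w\in\nC$, and $e_\infty=1$. The
projective space of a complex vector space $W$ is $\nP W$. For
classical results on polynomials we refer to \cite{RS}.

\section{Distances} \label{sd}

The following definition allows us to treat all cases at once.

\begin{definition} \label{dadm}
An {\em admissible distance} is a lower semicontinuous function
$d:\nS\times\nS\to[0,+\infty]$ that is symmetric, vanishes on the
diagonal, satisfies the triangle inequality, and is such that
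$d(\cdot,a)$ is continuous for all $a$ in a dense subset of $\nS$.
\end{definition}

Every continuous metric or pseudometric on $\nS$ is admissible, in
particular the chordal metric. So is the Euclidean metric, with
$\infty$ at infinite distance from all other points. So is the {\em
logarithmic distance} $\min\{|\zeta|:z=we^\zeta\}$ between $z$ and $w$,
with $0$ and $\infty$ at infinite distance from all other points.

For multisets $U=\{u_1,\ldots,u_n\}$ and $V=\{v_1,\ldots,v_n\}$ put
\begin{align*}
d_H(U,V)&:=\max\Bigl\{\max_i\min_j d(u_i,v_j),\
 \max_j\min_i d(u_i,v_j)\Bigr\},\\
d_F(U,V)&:=\min_{\pi}\max_i d(u_i,v_{\pi(i)}),
\end{align*}
where $\pi$ ranges over all permutations. For an invertible linear
operator $T$ on $\cP_n$ put
\[
K_H(T):=\sup_{f\neq0}d_H\bigl(Z(f),Z(Tf)\bigr),\qquad
K_F(T):=\sup_{f\neq0}d_F\bigl(Z(f),Z(Tf)\bigr).
\]
Clearly $K_H(T)\leq K_F(T)$. The function
$f\mapsto d_F(Z(f),Z(Tf))$ is lower semicontinuous, so the second
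supremum may be taken over any dense set of polynomials.

We use the marriage theorem in the form due to Frobenius and K\"onig;
see \cite[Section~II.2]{B}.

\begin{theorem} \label{tFK}
Let $U$ and $V$ be multisets with $n$ elements each, and let some of
the pairs $(u,v)$ be called close. If there is no bijection from $U$ to
$V$ made of close pairs, then there are $A\subset U$ and $B\subset V$
with $|A|+|B|=n+1$ such that no pair in $A\times B$ is close.
\end{theorem}

Note that $A$ and $B$ are both nonempty. Next we replace the distance
by a single real function.

\begin{definition}
Let $\psi:\nS\to\nR$ be continuous, and call $\psi(z)$ the {\em level}
of $z$. An invertible operator $T$ is {\em compatible} with $\psi$ if,
for each non-zero $f$, every root of either of the polynomials $f$ and
$Tf$ has a {\em partner}, that is, a root of the other polynomial whose
level differs from its own by at most $1$.
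\end{definition}

If $T$ is compatible with $\psi$, then so is $T^{-1}$.

\begin{lemma} \label{lred}
Let $d$ be admissible, let $c,K>0$, and suppose that $K_F(T)>cK$. Then
there are a number $L>c$, a continuous function $\psi$ from $\nS$ onto
$[0,L]$, a non-zero $f\in\cP_n$, and multisets $A\subset Z(f)$ and
$B\subset Z(Tf)$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item
$|A|+|B|=n+1$, $\psi=0$ on $A$, and $\psi=L$ on $B$.
\item
Every invertible operator $T'$ with $K_H(T')\leq K$ is compatible with
$\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $f$ with $d_F(Z(f),Z(Tf))>cK$ and with all roots in the dense
set of Definition~\ref{dadm}. Theorem~\ref{tFK} gives $A$ and $B$ with
$|A|+|B|=n+1$, and a number $L>c$ such that $d\geq LK$ on $A\times B$.
Set
\[
\psi(z):=\min\Bigl\{L,\ \min_{a\in A}d(z,a)/K\Bigr\}.
\]
This function is continuous and satisfies (a). It takes every value in
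$[0,L]$ because $\nS$ is connected. By the triangle inequality,
$d(z,w)\leq K$ implies $|\psi(z)-\psi(w)|\leq1$, which gives (b).
\end{proof}

\section{Grace's theorem and the Hausdorff distance} \label{sG}

We need two forms of the theorem of Grace and Walsh; see
\cite[Section~3.4]{RS}. The second follows from the first by a
M\"obius change of variable.

\begin{theorem} \label{tG}
\begin{enumerate}[{\rm (a)}]
\item \label{tGa}
Let $\Phi(x_1,\ldots,x_n)$ be a symmetric polynomial of degree at most
one in each variable, and let $\Omega\subset\nC$ be an open or closed
disk. If $\Phi(x,\ldots,x)\neq0$ for all $x\in\Omega$, then $\Phi$ has
no zeros in $\Omega^n$.
\item \label{tGb}
Let $\ell$ be a linear functional on $\cP_n$ and let $\Omega$ be an
open disk of the sphere $\nS$. If $\ell(e_w)\neq0$ for all
$w\in\Omega$, then $\ell(f)\neq0$ for every non-zero $f$ with
$Z(f)\subset\Omega$.
\end{enumerate}
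\end{theorem}

For an invertible $T$ define
\[
\varrho(T):=\sup\bigl\{d(z,w):w\in\nS,\ z\in Z(Te_w)\bigr\}.
\]
This number measures how far the zero set of the symbol $(Te_w)(z)$
strays from the diagonal. For the operators \eqref{eqD} and the
Euclidean metric it is the largest modulus of a root of $Tz^n$, and in
that case the next proposition is \cite[Corollary~9.2]{CM}.

\begin{proposition} \label{pH}
Let $d$ be the chordal or the Euclidean metric, and let $T$ be
invertible. Then $K_H(T)=\max\{\varrho(T),\varrho(T^{-1})\}$.
\end{proposition}
\begin{proof}
The polynomials $f=e_w$ and $f=T^{-1}e_w$ show that $K_H(T)$ is at
least this maximum. Now let $z\in Z(Tf)$. Let $\ell(g)$ be the value
$(Tg)(z)$, or the leading coefficient of $Tg$ in $\cP_n$ if
$z=\infty$. Then $\ell(f)=0$, while $\ell(e_w)\neq0$ on the set
$\{w:d(z,w)>\varrho(T)\}$. This set is an open disk of $\nS$, the
complement of a point, or empty. By Theorem~\ref{tG}(\ref{tGb}) it
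cannot contain $Z(f)$. Thus every root of $Tf$ is within $\varrho(T)$
of a root of $f$. Apply the same argument to $T^{-1}$.
\end{proof}

\section{Confined polynomials} \label{sc}

In this section $T$ is compatible with $\psi$, and $s,t$ are real
numbers, called the {\em thresholds}, with
\[
s+3<t.
\]
Let $A$ be a multiset of points of level at most $s$, and $B$ a
multiset of points of level at least $t$. Define
\[
W(T;A,B):=\bigl\{f\neq0:A\subset Z(f),\ B\subset Z(Tf)\bigr\}\cup\{0\}.
\]
Since $T$ is linear, this is a vector space, and
\begin{equation} \label{eqdim}
\dim W(T;A,B)\geq n+1-|A|-|B|.
\end{equation}
For a non-zero $f$ in this space, we call the elements of
$Z(f)\setminus A$ the {\em free roots} of $f$, and those of
$Z(Tf)\setminus B$ the free roots of $Tf$. They depend continuously on
$f$.

\begin{definition}
A non-zero $f\in W(T;A,B)$ is {\em confined} if the free roots of $f$
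have level at least $t-1$ and the free roots of $Tf$ have level at most
$s+1$.
\end{definition}

Being confined is plainly a closed condition. The point of the next
lemma is that it is also an open one.

\begin{lemma} \label{lopen}
Put $\eta=(t-s-3)/2$ and let $f\in W(T;A,B)$ be non-zero. If the free
roots of $f$ have level greater than $t-1-\eta$ and the free roots of
$Tf$ have level less than $s+1+\eta$, then $f$ is confined.
\end{lemma}
\begin{proof}
The levels of a free root of $f$ and a free root of $Tf$ differ by more
than $t-s-2-2\eta=1$, so these roots are not partners. Hence each free
root of $f$ has its partner in $B$, and so has level at least $t-1$.
Each free root of $Tf$ has its partner in $A$, and so has level at most
$s+1$.
\end{proof}

\begin{lemma} \label{lone}
Suppose that $\psi$ takes a value in the interval $(s,t-1)$. If
$W=W(T;A,B)$ contains a confined polynomial, then $\dim W=1$. In
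particular, $|A|+|B|\geq n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lopen} the confined polynomials form an open and closed
subset of the connected space $\nP W$. Hence all non-zero elements of
$W$ are confined, and none of them has a root with level in $(s,t-1)$.
But if $\dim W\geq2$, then every point of $\nS$ is a root of some
non-zero element of $W$. Thus $\dim W=1$, and \eqref{eqdim} gives the
last claim.
\end{proof}

It therefore suffices to produce one confined polynomial.

\begin{lemma} \label{lend}
Let $L>3$ and let $\psi$ map $\nS$ onto $[0,L]$. Suppose that whenever
$\psi=0$ on $A$, $\psi=L$ on $B$ and $|A|+|B|=n$, the space $W(T;A,B)$
contains a polynomial confined with thresholds $0,L$. Then no non-zero
$f$ has the property that the number of its roots of level $0$ and the
number of roots of $Tf$ of level $L$ add up to more than $n$.
\end{lemma}
\begin{proof}
Otherwise there are $A+a\subset Z(f)$ of level $0$ and $B\subset Z(Tf)$
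of level $L$ with $|A|+|B|=n$. By Lemma~\ref{lone}, $f$ is a multiple
of the confined polynomial in $W(T;A,B)$. Yet $a$ is a free root of $f$
of level $0<L-1$.
\end{proof}

\section{A first version of the main theorem} \label{s3}

\begin{theorem} \label{t3}
Let $d$ be admissible. Let $T_\tau$, $0\leq\tau\leq1$, be a continuous
path of invertible operators on $\cP_n$ such that $T_0$ is a multiple
of the identity and $K_H(T_\tau)\leq K$ for all $\tau$. Then
$K_F(T_1)\leq3K$.
\end{theorem}
\begin{proof}
We may assume that $0<K<+\infty$. Suppose that $K_F(T_1)>3K$, and take
$L>3$ and $\psi$ from Lemma~\ref{lred}. Every $T_\tau$ is compatible
with $\psi$. We obtain a contradiction by verifying the hypothesis of
Lemma~\ref{lend} for $T_1$.

Let $\psi=0$ on $A$, $\psi=L$ on $B$, and $|A|+|B|=n$. Let $J$ be the
set of $\tau$ for which $W_\tau=W(T_\tau;A,B)$ contains a polynomial
confined with thresholds $0,L$. The polynomial whose roots are $A$ and
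$B$ together shows that $0\in J$. Since $\nP\cP_n$ is compact, $J$ is
closed.

Let $\tau\in J$ and $\tau_j\to\tau$. By Lemma~\ref{lone}, $W_\tau$ is
spanned by a confined polynomial $f$. By \eqref{eqdim} there are
non-zero $f_j\in W_{\tau_j}$. Every limit point of this sequence in
$\nP\cP_n$ lies in $\nP W_\tau$, so $f_j\to f$ in $\nP\cP_n$. The free
roots of $f_j$ and $T_{\tau_j}f_j$ thus converge to those of $f$ and
$T_\tau f$. By Lemma~\ref{lopen}, $f_j$ is confined for large $j$.
Hence $J$ is open, and $1\in J$.
\end{proof}

\begin{corollary} \label{c3}
For the Euclidean metric and every operator \eqref{eqD},
\[
K_H(T)\leq K_F(T)\leq3K_H(T).
\]
\end{corollary}
\begin{proof}
Put $T_\tau=\sum_ja_j\tau^jD^j$. For $\tau>0$ let
$(M_\tau f)(z)=f(z/\tau)$. Then $T_\tau=M_\tau TM_\tau^{-1}$, and
$M_\tau$ multiplies all roots by $\tau$. Hence
$K_H(T_\tau)=\tau K_H(T)$, and Theorem~\ref{t3} applies.
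\end{proof}

\section{Exact calculations} \label{sec}

For operators of first order no factor is lost at all. To see this we
write the linear conditions of Section~\ref{sc} explicitly.

Let $\xi_0,\xi_1,\ldots$ be independent exponential random variables of
mean $1$, and write $\partial_i=\partial/\partial\xi_i$. For a
polynomial $P$ in these variables, integration by parts gives
\begin{equation} \label{eqibp}
\nE[\partial_iP]=\nE[P]-\nE\bigl[P|_{\xi_i=0}\bigr],\qquad
\nE[\xi_i\partial_iP]=\nE[\xi_iP]-\nE[P].
\end{equation}

\begin{lemma} \label{ldet}
Let $A=\{a_1,\ldots,a_k\}$ and $B=\{b_1,\ldots,b_l\}$ be disjoint
multisets in $\nC$, let $\lambda\in\nC$, and put
\[
c_j:=\lambda+\sum_{i=1}^k\frac{\xi_i}{a_i-b_j}.
\]
Suppose that a non-zero polynomial $f$ of degree less than $k+l$ is
divisible by $f_A=\prod_i(z-a_i)$, and that $\lambda f-f'$ is divisible
by $\prod_j(z-b_j)$. Then $\nE[c_1\cdots c_m]=0$ for some
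$m\in\{1,\ldots,l\}$.
\end{lemma}
\begin{proof}
Assume that all these expectations are non-zero. For $0\leq m<l$ put
\[
\Pi_m:=\prod_{j=1}^m\bigl(c_j(z-b_j)+\xi_0\bigr),\qquad
p_m:=\nE[\Pi_m].
\]
Then $p_m$ is a polynomial in $z$ of degree exactly $m$. A direct check
shows that each factor of $\Pi_m$, and hence $\Pi_m$ itself, is
annihilated by the derivation
\[
\frac{\partial}{\partial z}-\lambda\partial_0
-\sum_{i=1}^k\frac{\xi_i}{a_i-z}\,(\partial_0-\partial_i).
\]
Take expectations and use \eqref{eqibp}. With $\Pi_m^0$ denoting
$\Pi_m$ at $\xi_0=0$, we get
\[
p_m'=\lambda\bigl(p_m-\nE[\Pi_m^0]\bigr)
+\sum_{i=1}^k\frac{p_m-\nE[\xi_i\Pi_m^0]}{a_i-z}.
\]
Since $f_A'/f_A=-\sum_i1/(a_i-z)$, this says that
\begin{equation} \label{eqRm}
(\lambda-D)(f_Ap_m)=f_A\,R_m\prod_{j=1}^m(z-b_j),
\end{equation}
where
\[
R_m(z):=\nE\Bigl[\Bigl(\lambda+\sum_{i=1}^k\frac{\xi_i}{a_i-z}\Bigr)
c_1\cdots c_m\Bigr].
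\]
The poles of $R_m$ lie in $A$, and
$R_m(b_{m+1})=\nE[c_1\cdots c_{m+1}]\neq0$.

Write $f=f_A\sum_{m<l}\alpha_mp_m$, and let $m$ be the least index with
$\alpha_m\neq0$. By \eqref{eqRm}, the quotient of $\lambda f-f'$ by
$f_A\prod_{j\leq m}(z-b_j)$ takes the value
$\alpha_mR_m(b_{m+1})\neq0$ at $b_{m+1}$. This contradicts the
divisibility assumption.
\end{proof}

The next lemma is proved by induction on ratios, in the spirit of
Heilmann and Lieb \cite{HL}. Here the quantity carried through the
induction is a sum of squares.

\begin{lemma} \label{lzf}
Let $k,l\geq1$ and $k+l=n+1$. Let $|y_{ij}|<1/n$ for $1\leq i\leq k$
and $1\leq j\leq l$. For $S\subset\{1,\ldots,l\}$ put
\[
P_S:=\prod_{j\in S}\Bigl(1+\sum_{i=1}^ky_{ij}\xi_i\Bigr),\qquad
Q_S:=\nE[P_S].
\]
Then $Q_S\neq0$ for every $S$.
\end{lemma}
\begin{proof}
When $Q_S\neq0$, put $u_i^S=\nE[\xi_iP_S]/Q_S$. We prove by induction
on $m=|S|$ that $Q_S\neq0$ and that
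\begin{equation} \label{eqinv}
\sum_{i=1}^k|u_i^S|^2\leq n \qquad\text{if } m<l.
\end{equation}
For $m=0$ we have $Q_S=1$, and the sum equals $k\leq n$.

Let $m\geq1$ and $j\in S$, and write $S-j$ for $S\setminus\{j\}$. Then
\begin{equation} \label{eqrec}
Q_S=Q_{S-j}\Bigl(1+\sum_{i=1}^ky_{ij}u_i^{S-j}\Bigr).
\end{equation}
By the induction hypothesis and the Cauchy--Schwarz inequality, the sum
has modulus less than $\sqrt{kn}/n\leq1$. Hence $Q_S\neq0$.

Now let $m<l$, so that $k+m\leq n$. For $j\in S$ put $r_j=Q_{S-j}/Q_S$
and $\kappa_{ij}=y_{ij}u_i^{S-j}r_j$, and write $u_i=u_i^S$. From
\eqref{eqrec} and the second formula in \eqref{eqibp},
\[
\sum_{i=1}^k\kappa_{ij}=1-r_j,\qquad
\sum_{j\in S}\kapp_{ij}=u_i-1.
\]
In particular, the $k+m$ numbers $u_i-1$ and $r_j-1$ add up to zero.
Using this, the Cauchy--Schwarz inequality, and then \eqref{eqinv} for
the sets $S-j$, we obtain
\begin{align*}
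\sum_i|u_i|^2+\sum_j|r_j|^2
&=k+m+\sum_i|u_i-1|^2+\sum_j|r_j-1|^2\\
&\leq(k+m)\Bigl(1+\sum_{i,j}|\kappa_{ij}|^2\Bigr)
\leq n\Bigl(1+\frac1n\sum_j|r_j|^2\Bigr).
\end{align*}
Cancelling $\sum_j|r_j|^2$ leaves \eqref{eqinv}.
\end{proof}

\begin{theorem} \label{tfirst}
For the Euclidean metric and every $\gamma\in\nC$,
\[
K_F(I-\gamma D)=n|\gamma|.
\]
\end{theorem}
\begin{proof}
Let $\gamma\neq0$. The polynomial $z^n$ is sent to
$z^{n-1}(z-n\gamma)$, so $K_F(I-\gamma D)\geq n|\gamma|$. Suppose that
the inequality is strict. By Theorem~\ref{tFK} there are $f$ of degree
$n$, $A\subset Z(f)$ and $B\subset Z(f-\gamma f')$ such that
$|A|+|B|=n+1$ and $|a_i-b_j|>n|\gamma|$ for all $i,j$.
Lemma~\ref{ldet} with $\lambda=1/\gamma$ shows that some $Q_S$ vanishes
for $y_{ij}=\gamma/(a_i-b_j)$. This contradicts Lemma~\ref{lzf}.
\end{proof}

An operator \eqref{eqD} factors as $a_0\prod_j(I-\gamma_jD)$, where
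$\gamma_1,\ldots,\gamma_n$ are the roots of
$a_0z^n+a_1z^{n-1}+\cdots+a_n$. The triangle inequality for $d_F$ now
gives
\[
K_F(T)\leq n\bigl(|\gamma_1|+\cdots+|\gamma_n|\bigr).
\]
The factor $n$ is optimal. It replaces $n^2$ in
\cite[Theorem~10.4]{CM}.

The case $\lambda=0$ of Lemma~\ref{ldet} concerns critical points.

\begin{theorem} \label{tcrit}
Let $F(z)=(z-\zeta)^N\prod_{i=1}^n(z-z_i)$, where $N\geq1$ and
$z_i\neq\zeta$ for all $i$. The $n$ critical points of $F$ different
from $\zeta$ can be numbered $w_1,\ldots,w_n$ in such a way that
\[
|z_i-w_i|\leq\frac nN\,|w_i-\zeta|,\qquad i=1,\ldots,n.
\]
Equality holds when all the $z_i$ coincide.
\end{theorem}
\begin{proof}
Let $\zeta=0$. If all $z_i$ equal $a$, then one of the critical points
is $Na/(N+n)$, and for it equality holds.

If no such numbering exists, Theorem~\ref{tFK} gives non-zero roots
$a_1,\ldots,a_k$ and non-zero critical points $b_1,\ldots,b_l$ with
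$k+l=n+1$ and $|a_i-b_j|>(n/N)|b_j|$. Apply Lemma~\ref{ldet} to $F$
with $\lambda=0$, taking for $A$ the points $a_i$ together with $N$
copies of $0$. Let $\Gamma$ be the sum of the $N$ exponential variables
attached to these copies. After multiplying each $c_j$ by $-b_j$, we
find that $\nE[q(\Gamma)]=0$ for some $m\leq l$, where
\[
q(x):=\nE\prod_{j=1}^m\Bigl(x+\sum_{i=1}^k\frac{b_j\,\xi_i}{b_j-a_i}\Bigr).
\]
The polynomial $q$ is monic of degree $m$. By Lemma~\ref{lzf} all its
roots lie in the disk $|x|<N$. By Theorem~\ref{tG}(\ref{tGb}), applied
on $\cP_m$, we reach a contradiction once we show that
$h_j:=\nE[(\Gamma-w)^j]\neq0$ for all $j$ whenever $|w|<N$.

Put $v_j=\nE[\Gamma(\Gamma-w)^j]/h_j$. Then $h_0=1$ and $v_0=N$, and
\eqref{eqibp} gives
\[
h_{j+1}=(v_j-w)h_j,\qquad v_{j+1}=N+(j+1)\frac{v_j}{v_j-w}.
\]
If $|v_j|\geq N>|w|$, then $h_{j+1}\neq0$ and $v_j/(v_j-w)$ has
positive real part, so $|v_{j+1}|\geq N$. Induction finishes the proof.
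\end{proof}

\section{Estimates for Szeg\H{o}'s composition} \label{ses}

Given $\beta_1,\ldots,\beta_n\in\nC$, let $T$ be the operator
determined by
\begin{equation} \label{eqSz}
Tz^j=\lambda_jz^j,\qquad T(1-z)^n=\prod_{p=1}^n(1-\beta_pz).
\end{equation}
Szeg\H{o}'s composition theorem states that if the $\beta_p$ are close
to $1$, then each root of $Tf$ is close to some root of $f$ in the
logarithmic distance. We show that this holds root by root.

\begin{theorem} \label{tSz}
Let $0<\varepsilon\leq1/100$ and $|\beta_p-1|\leq\varepsilon$ for all
$p$. Then the operator \eqref{eqSz} is invertible, and
$K_F(T)\leq39\varepsilon$ for the logarithmic distance.
\end{theorem}

In view of Theorem~\ref{t3}, the only work is to locate the roots of
$T^{-1}(1-z)^n$.

\begin{lemma} \label{linv}
Under the hypotheses of Theorem~{\rm\ref{tSz}}, $T$ is invertible and
every root $a$ of $T^{-1}(1-z)^n$ satisfies $|a-1|\leq12\varepsilon$.
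\end{lemma}
\begin{proof}
For $n=1$ the root is $\beta_1$, so let $n\geq2$. Let $E_r$ be the
$r$-th elementary symmetric function of
$\beta_1-1,\ldots,\beta_n-1$, divided by $\binom nr$. Expanding
\eqref{eqSz} gives $\lambda_j=\Lambda(j)$, where
\[
\Lambda(s):=\sum_{r=0}^n\binom srE_r.
\]
Put $\rho=10\varepsilon$ and $R=(n-1)(1+1/\rho)$. We claim that for
complex $s$ with $|s|\leq R$,
\begin{equation} \label{eqS}
\Lambda(s)\neq0\quad\text{and}\quad
|S(s)-1|\leq\tfrac32\varepsilon,\qquad\text{where }
S(s):=\frac{\Lambda(s+1)}{\Lambda(s)}.
\end{equation}

Let $|x|\leq\varepsilon$ and $G_m=\sum_{r\leq m}\binom srx^r$. For
$r\geq n$,
\[
\Bigl|\binom srx^r\Bigr|\leq\bigl(e\varepsilon(1+R/r)\bigr)^r
\leq\bigl(e\varepsilon(2+1/\rho)\bigr)^r\leq3^{-r}.
\]
Moreover $|(1+x)^s|\geq e^{-R\varepsilon/(1-\varepsilon)}\geq
e^{-(n-1)/9}$. Hence $G_{n-1}$ and $G_n$ both differ from $(1+x)^s$ by
a relative error of at most $\frac12(e^{1/9}/3)^{n-1}<\frac15$. So
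$G_n\neq0$ and $|G_{n-1}/G_n|\leq\frac32$. The expressions $\Lambda(s)$
and $\Lambda(s+1)-(1+\mu)\Lambda(s)$ are symmetric and of degree at
most one in each $\beta_p-1$. When all $\beta_p-1$ equal $x$, they
reduce to $G_n$ and $xG_{n-1}-\mu G_n$. By
Theorem~\ref{tG}(\ref{tGa}), neither expression vanishes if
$|\mu|>\frac32\varepsilon$. This proves \eqref{eqS}. In particular all
$\lambda_j$ are non-zero, and $T$ is invertible.

Write $T^{-1}(1-z)^n=(z-a)q$. Put $v=Tq$, a non-zero element of
$\cP_{n-1}$, and let $\theta=zD$ act on $\cP_{n-1}$. Since
$\theta z^j=jz^j$, we have $T(zq)=z\,S(\theta)v$. Thus
\[
z\,S(\theta)v-av=(1-z)^n.
\]
In other words, $a$ is an eigenvalue of $XS(\theta)$, where $X$ is
multiplication by $z$ modulo $(z-1)^n$.

Give $\cP_{n-1}$ the inner product for which the polynomials
$((z-1)/\rho)^j$ are orthonormal. Then $\|X-I\|\leq\rho$ and
$\|\theta\|\leq\|(z-1)D\|+\|D\|\leq R$. Von Neumann's inequality
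\cite{vN} states that $\|g(\theta)\|\leq\max_{|s|\leq R}|g(s)|$ for $g$
holomorphic near this disk. So $\|S(\theta)-I\|\leq\frac32\varepsilon$,
and
\[
|a-1|\leq\|XS(\theta)-I\|\leq\rho+\tfrac32\varepsilon(1+\rho)
\leq12\varepsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{tSz}}]
The operator $T$ preserves the multiplicities of the roots $0$ and
$\infty$, and it commutes with dilations. Let $z\neq0,\infty$. If
$(Te_w)(z)=0$, then $|w/z-1|\leq\varepsilon$. If $(T^{-1}e_w)(z)=0$,
then $|z/w-1|\leq12\varepsilon$ by Lemma~\ref{linv}. Both conditions
describe closed disks in the variable $w$. As in the proof of
Proposition~\ref{pH}, we conclude that
\[
K_H(T)\leq-\ln(1-12\varepsilon)\leq13\varepsilon.
\]
The same bound holds for the operators defined by the numbers
$1+\tau(\beta_p-1)$, $0\leq\tau\leq1$, and these join $T$ to the
identity. Now apply Theorem~\ref{t3}.
\end{proof}

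\begin{remark}
Walsh's additive convolution is a limiting case. The operator
\eqref{eqSz} sends $\prod_i(1-\alpha_iz)$ to the average of
$\prod_i(1-\alpha_i\beta_{\pi(i)}z)$ over all permutations $\pi$. An
operator \eqref{eqD} with $Tz^n=\prod_p(z-w_p)$ sends $\prod_i(z-u_i)$
to the average of $\prod_i(z-u_i-w_{\pi(i)})$; see \cite{MSS}. Put
$\alpha_i=1+\delta u_i$, $\beta_p=1+\delta w_p$ and $z=1-\delta\zeta$,
and let $\delta\to0$. Theorem~\ref{tSz} then gives
$K_F(T)\leq39\max_p|w_p|$ for the operators \eqref{eqD} and the
Euclidean metric.
\end{remark}

\section{The main theorem} \label{s7}

A general operator need not be joined to the identity by operators
that move roots little. We therefore keep the operator fixed, and carry
the prescribed roots from the low levels to the high levels one at a
time. A larger gap is needed to make room for the root in transit.

\begin{proposition} \label{pcross}
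Let $L>7$, let $\psi$ map $\nS$ onto $[0,L]$, and let $T$ be compatible
with $\psi$. If $\psi=0$ on $A$, $\psi=L$ on $B$ and $|A|+|B|=n$, then
$W(T;A,B)$ contains a polynomial confined with thresholds $0,L$.
\end{proposition}
\begin{proof}
We use induction on $|B|$. If $B$ is empty, take $f$ with $Z(f)=A$. All
roots of $Tf$ then have level at most $1$.

Assume that the statement holds for $|B|=l$, where $l<n$. Let
$|A|=n-l-1$ and $|B|=l$, with levels $0$ and $L$, and let $b$ have
level $L$. We must find a confined polynomial in $W(T;A,B+b)$. We shall
describe all non-zero elements $f$ of the larger space $W=W(T;A,B)$.
Free roots are understood with respect to $A$ and $B$. Let
\[
x_1\leq x_2\leq\cdots\leq x_{l+1}\qquad\text{and}\qquad
y_1\geq y_2\geq\cdots\geq y_{n-l}
\]
be the levels of the free roots of $f$ and of $Tf$, respectively. They
are continuous functions on $\nP W$. Since $L>7$, we can choose
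$\alpha$ and $\beta$ with
\[
3<\beta<\alpha-1<L-4.
\]
Define two closed subsets of $\nP W$ by
\begin{align*}
U&:=\{x_1\leq\alpha,\ x_2\geq L-1,\ y_1\leq\alpha+1\},\\
V&:=\{y_1\geq\beta,\ y_2\leq1,\ x_1\geq\beta-1\}.
\end{align*}
A condition on $x_2$ or $y_2$ is omitted if there is no such root.

To say that $f\in U$ is to say that $f$ is confined with thresholds
$\alpha,L$ once its lowest free root is added to $A$. Likewise $f\in V$
means that $f$ is confined with thresholds $0,\beta$ once the highest
free root of $Tf$ is added to $B$. By Lemma~\ref{lopen}, the points of
$U$ with $x_1<\alpha$ are interior to $U$, and the points of $V$ with
$y_1>\beta$ are interior to $V$. We now treat the remaining points.

\smallskip
{\em Let $f\in U$ and $x_1=\alpha$.} The roots of $f$ have level $0$,
$\alpha$, or at least $L-1$. A free root of $Tf$ has level at most
$\alpha+1<L-2$, so its partner has level $0$ or $\alpha$. Its own level
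is therefore at most $1$ or at least $\alpha-1$. The root of $f$ of
level $\alpha$ has a partner, which cannot lie in $B$. Hence
$y_1\geq\alpha-1>\beta$.

Let $A'$ consist of the roots of $Tf$ of level at most $1$, and let
$B'=Z(f)\setminus A$. By what we have just seen, $Tf$ is a confined
element of $W(T^{-1};A',B')$ with thresholds $1,\alpha$. These are
legitimate thresholds since $\alpha>4$. Lemma~\ref{lone}, applied to
$T^{-1}$, gives $|A'|\geq n-|B'|=n-l-1$. So all but one of the $n-l$
free roots of $Tf$ have level at most $1$. Thus $f\in V$ with
$y_1>\beta$, and $f$ is interior to $V$.

\smallskip
{\em Let $f\in V$ and $y_1=\beta$.} The roots of $Tf$ have level $L$,
$\beta$, or at most $1$. A free root of $f$ has level at least
$\beta-1>2$, so its partner has level $\beta$ or $L$. Its own level is
therefore at most $\beta+1$ or at least $L-1$. The root of $Tf$ of
level $\beta$ has a partner, which cannot lie in $A$. Hence
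$x_1\leq\beta+1<\alpha$.

Let $A'=Z(Tf)\setminus B$, and let $B'$ consist of the roots of $f$ of
level at least $L-1$. Then $Tf$ is a confined element of
$W(T^{-1};A',B')$ with thresholds $\beta,L-1$, which are legitimate
since $\beta<L-4$. Lemma~\ref{lone} gives $|B'|\geq n-|A'|=l$. So all
but one of the $l+1$ free roots of $f$ have level at least $L-1$. Thus
$f\in U$ with $x_1<\alpha$, and $f$ is interior to $U$.

\smallskip
We have shown that $U\cup V$ is both open and closed in $\nP W$. It is
not empty: if $a$ has level $0$, the induction hypothesis provides a
confined polynomial in $W(T;A+a,B)$, and that polynomial belongs to
$U$. Hence $U\cup V=\nP W$.

By \eqref{eqdim} there is a non-zero $f\in W(T;A,B+b)$. For this
polynomial $y_1=L>\alpha+1$, so $f\in V$. Therefore the roots of $Tf$
outside $B+b$ have level at most $1$. The free roots of $f$ have level
at least $\beta-1>2$, so their partners lie in $B+b$, and they have
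level at least $L-1$. Thus $f$ is the required confined polynomial.
\end{proof}

\begin{theorem} \label{t7}
For every admissible distance and every invertible linear operator $T$
on $\cP_n$,
\[
K_H(T)\leq K_F(T)\leq7K_H(T).
\]
For the chordal and the Euclidean metric,
\[
\max\{\varrho(T),\varrho(T^{-1})\}\leq K_F(T)\leq
7\max\{\varrho(T),\varrho(T^{-1})\}.
\]
\end{theorem}
\begin{proof}
Let $K_H(T)<K<+\infty$ and suppose that $K_F(T)>7K$.
Lemma~\ref{lred} gives $L>7$, a function $\psi$ with which $T$ is
compatible, and a polynomial $f$. By Proposition~\ref{pcross} and
Lemma~\ref{lend}, no such polynomial exists. Hence $K_F(T)\leq7K$, and
we let $K$ decrease to $K_H(T)$. The second statement follows from
Proposition~\ref{pH}.
\end{proof}

Because the constant does not involve $n$, the theorem passes to
sequences of growing degree.

\begin{corollary}
For each $n$ let $T_n$ be an invertible operator on $\cP_n$. For the
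chordal metric the following statements are equivalent.
\begin{enumerate}[{\rm (a)}]
\item
$\varrho(T_n)\to0$ and $\varrho(T_n^{-1})\to0$.
\item
$K_H(T_n)\to0$.
\item
$K_F(T_n)\to0$.
\end{enumerate}
If they hold, then for any non-zero $f_n\in\cP_n$ the normalized
counting measures of $Z(f_n)$ and $Z(T_nf_n)$ have the same weak limit
points on $\nS$.
\end{corollary}

\section{Examples} \label{se}

\begin{example}
The factor $7$ in Theorem~\ref{t7} cannot be replaced by a number below
$3$. Let $T=T^{-1}$ be the operator on $\cP_3$ that fixes $1$ and $z^3$
and interchanges $z$ and $z^2$. For sufficiently small $r>0$, the
following statements hold for all non-zero $f$.
\begin{enumerate}[{\rm (a)}]
\item
If $f$ has a root in $|z|\leq2r$, then $Tf$ has one in $|z|\leq1/2$.
\item
If $f$ has a root in $|z|\leq1/2$, then $Tf$ has one in
$|z|\leq1/(2r)$.
\item
If $f$ has a root in $1/2\leq|z|\leq2$, then $Tf$ has one in
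$2r\leq|z|\leq1/(2r)$.
\end{enumerate}
Indeed, by compactness a failure for arbitrarily small $r$ would
contradict, respectively, the facts that $(Tf)(0)=f(0)$, that $T$ fixes
the constants, and that $T$ permutes the monomials.

Let $\psi$ be a continuous nondecreasing function of $|z|$ that equals
$0$ for $|z|\leq r$, equals $1$ for $2r\leq|z|\leq1/2$, and satisfies
$\psi(1/z)=3-\psi(z)$. Put $d(z,w)=|\psi(z)-\psi(w)|$. Statements
(a)--(c) and their images under $z\mapsto1/z$ give $K_H(T)\leq1$. On
the other hand $Z(z^2)=\{0,0,\infty\}$ and $Z(z)=\{0,\infty,\infty\}$,
so $K_F(T)=3$. Adding a small multiple of the chordal metric turns $d$
into a true metric, for which $K_F(T)/K_H(T)$ is as close to $3$ as we
please.
\end{example}

\begin{example}
Linearity is essential, even in the presence of a deformation. Let
$n=2m$, use the Euclidean metric, and consider
\[
g_t(z)=(z-t)^m\prod_{j=1}^m(z-j),\qquad 1\leq t\leq m.
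\]
Then $d_H(Z(g_1),Z(g_t))\leq1/2$ for all $t$, whereas
$d_F(Z(g_1),Z(g_m))=m-1$. Let $\chi$ be a continuous function on the
monic polynomials of degree $n$, with values in $[0,1]$, that equals
$1$ at $g_1$ and vanishes outside a small neighborhood of $g_1$. The
maps
\[
f\mapsto f-g_1+g_{1+\tau(m-1)\chi(f)},\qquad 0\leq\tau\leq1,
\]
form a continuous path starting at the identity. If the neighborhood is
small enough, each of them displaces the roots by at most $1$ in the
Hausdorff distance. The last one has Fr\'echet displacement at least
$n/2-1$.
\end{example}

\begin{example}
In \cite[Example~12.3]{CM} there is an operator of the form \eqref{eqD}
on $\cP_3$ with $K_F(T)\geq2$ and $K_H(T)=\frac23(1+\sqrt[3]{2})$. The
best constant in Corollary~\ref{c3} therefore lies between $1.32$ and
$3$. We do not know its value. Nor do we know whether, for the chordal
metric, $\varrho(T^{-1})$ is bounded by an absolute multiple of
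$\varrho(T)$ for all invertible $T$. If so, the symbol of $T$ alone
would suffice in Theorem~\ref{t7}, as it does in Theorem~\ref{tSz}.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} R.~Bhatia, {\em Matrix Analysis}, Graduate Texts in
Mathematics 169, Springer, 1997.

\bibitem{BDM} R.~Bhatia, C.~Davis, A.~McIntosh, Perturbation of
spectral subspaces and solution of linear operator equations, Linear
Algebra Appl. 52/53 (1983), 45--67.

\bibitem{BB} J.~Borcea, P.~Br\"and\'en, P\'olya--Schur master theorems
for circular domains and their boundaries, Ann. of Math. 170 (2009),
465--492.

\bibitem{BF} L.~Bouthat, S.~Fallat, A proof of Borcea's quadratic
variance conjecture, arXiv:2610.12499.

\bibitem{CM} B.~\'Curgus, V.~Mascioni, Perturbations of roots under
linear transformations of polynomials, Constr. Approx. 25 (2007),
255--277.

\bibitem{CM2} B.~\'Curgus, V.~Mascioni, Stability of roots of
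polynomials under linear combinations of derivatives, Constr. Approx.
32 (2010), 523--541.

\bibitem{HL} O.~J.~Heilmann, E.~H.~Lieb, Theory of monomer-dimer
systems, Comm. Math. Phys. 25 (1972), 190--232.

\bibitem{LR} J.~Leake, N.~Ryder, On the further structure of the finite
free convolutions, arXiv:1811.06382.

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman, N.~Srivastava, Finite free
convolutions of polynomials, Probab. Theory Related Fields 182 (2022),
807--848.

\bibitem{vN} J.~von Neumann, Eine Spektraltheorie f\"ur allgemeine
Operatoren eines unit\"aren Raumes, Math. Nachr. 4 (1951), 258--281.

\bibitem{O} A.~M.~Ostrowski, {\em Solution of Equations in Euclidean
and Banach Spaces}, Academic Press, 1973.

\bibitem{RS} Q.~I.~Rahman, G.~Schmeisser, {\em Analytic Theory of
Polynomials}, Oxford University Press, 2002.

\bibitem{T} V.~Tulovsky, On perturbations of roots of polynomials,
J. Analyse Math. 54 (1990), 77--89.

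\bibitem{Z} T.~Zhang, Borcea's $2$-variance conjecture,
arXiv:2610.02035.

\end{thebibliography}

\end{document}
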